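# Complete classification of symmetry-protected topological many-body localized Hamiltonians in one dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify fully many-body localized Hamiltonians on a ring of spins or fermions with a unitary or anti-unitary on-site symmetry. Chan and Wahl showed that all eigenstates of such a system share a topological index. They left open whether the Hamiltonian carries further indices, and their method misses the Majorana index. We construct the full index and prove that it is complete: two Hamiltonians with the same index are joined by a local symmetric path along which the localization length grows by at most a universal factor. In particular, Hamiltonians that share one eigenstate lie in the same phase. The proof uses no ancillas, allows exponential tails, and does not assume a symmetric diagonalizing unitary. We also determine which phases exist on a given chain. For spins with a unitary symmetry $G$ they form the group $H^2(G/G_\chi,U(1))$, where $G_\chi$ is generated by the elements with nonzero on-site trace. Spinless fermions with time reversal have exactly eight phases, and the Haldane phase of an integer-spin chain cannot be fully localized.

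## I. Introduction

A fully many-body localized (FMBL) system has a complete set of local integrals of motion, or l-bits [1], and each of its eigenstates is as weakly entangled as a gapped ground state. In one dimension, such ground states fall into symmetry-protected topological (SPT) phases, labeled by the action of the symmetry at an edge [2,3]. Localization can therefore carry SPT order to high energy density [4–6].

Wahl [7] for time reversal, and Chan and Wahl [8] for general on-site symmetries, showed that all eigenstates of an FMBL chain share one second cohomology class. Their derivation approximates the diagonalizing unitary by a two-layer circuit. Reference [8] left two problems. First, Hamiltonians with equal eigenstate indices might still be separated by delocalization. Second, circuits of parity-preserving gates cannot describe the Kitaev chain, so one fermionic index was missing.

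The first possibility is a real one. Long and Else [9] argued that in three dimensions there are nontrivial localized phases whose eigenstates are all trivial. They relate localized phases to quantum cellular automata (QCA) modulo permutations of l-bits, allowing ancillas and using symmetric QCA when a symmetry is present. One-dimensional QCA are classified [10]. With ancillas, so are symmetric ones [11], including those with fermions and tails on the infinite chain [12]. These results suggest that no further index survives in one dimension once ancillas are allowed.

They do not settle the question for a given chain. Without ancillas, symmetric QCA do have additional indices [11]. Moreover, the unitary that diagonalizes a symmetric Hamiltonian need not be symmetric, since only the l-bits are. Finally, tails on a finite ring were brought under control only recently, by Ranard, Walter and Witteveen [13], for spins without symmetry.

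In this work, we solve both problems of Ref. [8] on a finite ring with a fixed Hilbert space, and we find which values of the index are realized. The existence of l-bits is our hypothesis. We do not address which microscopic models satisfy it.

Section II gives the definitions and Section III the results. Section IV constructs the index, Section V shows its robustness, and Section VI proves completeness. Section VII determines the phases of a given chain, and Section VIII concludes. Two Appendices contain the perturbation estimates.

## II. Many-body localization and edge algebras

### A. MBL and local integrals of motion

Consider a ring of $N$ sites. Each site is a finite-dimensional spin space tensored with the Fock space of finitely many fermionic modes, and has dimension at least two. The sites may differ. Let $\mathcal A_X$ be the operator algebra of a region $X$, and let $P$ be the fermion parity. An operator is *homogeneous* if it is even or odd. We write $[a,b\}$ for the graded commutator and $\hat\otimes$ for the graded tensor product. For spins, $P=1$ and the grading can be ignored.

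Let $G_0$ be a compact abelian group containing $P$. The symmetry group is either $G=G_0$ or $G=G_0\rtimes\{1,T\}$, where $T$ is anti-unitary, $T^2=1$ and $TgT=g^{-1}$. Every representation of such a group is a sum of lines labeled by *charges*, the characters of $G_0$. Other groups enforce degeneracies and are incompatible with symmetry-preserving MBL [14]. Each site carries a linear representation of $G$, so sites with projective representations must first be grouped. We write $g(x)$ for the action on operators. *Invariant* refers to this action.

A unitary $U$ with $UPU^\dagger=\pm P$ is *$\xi$-local* if

$$\|[UaU^\dagger,b\}\|\le 4\cdot 2^{-r/\xi}\tag{1}$$

for all intervals $X,Y$ at distance greater than $r$ and all homogeneous $a\in\mathcal A_X$, $b\in\mathcal A_Y$ of norm at most one.

Fix a basis of parity eigenstates on each site. Put $\mathcal B_X=U\mathcal A_XU^\dagger$, and let $\mathcal Z_X\subset\mathcal B_X$ be the image of the diagonal operators. For spin $1/2$, $\mathcal Z_i$ is generated by $\tau^z_i=U\sigma^z_iU^\dagger$. We call $U$ a *frame* if the projections in all $\mathcal Z_i$ are invariant. The vectors $U|l_1\dots l_N\rangle$ are its *l-bit states*.

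**Definition.** $\mathfrak M_\xi$ is the set of Hamiltonians $H$ with three properties.

1. $H=\sum_i h_i$, where $h_i$ is even, $\|h_i\|\le1$, and $h_i$ is within $4\cdot2^{-r/\xi}$ of $\mathcal A_{[i-r,i+r]}$ for every $r$.
2. $H$ is diagonal in the l-bit states of some $\xi$-local frame.
3. $H$ has at least one nondegenerate level.

The third condition excludes cases like $H=0$, which is diagonal in every frame. If $H$ is symmetric and its whole spectrum is nondegenerate, the l-bits are automatically invariant.

Dressed single-site operators with tails $Ce^{-r/\xi_0}$, where $C,\xi_0\ge2$, give Eq. (1) with $\xi=O(\xi_0\log(C\xi_0))$ by summing over sites. We will allow $\xi$ to be a fixed fraction of $N$, which leaves room for rare regions.

This includes the setting of Ref. [8]. There, a circuit $\tilde U$ with gates of length $aN$ reproduces the $\tau^z_i$ with a total error that vanishes as $N\to\infty$. Lemma 2(a) below gives a unitary $u$ close to $1$ such that $u\tilde U$ is an exact frame, with $\xi=O(aN)$. Our results apply when $a$ is below a universal constant.

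### B. Symmetry-protected topological MBL phases

As in Ref. [8], two Hamiltonians are in the same phase if a continuous path of local, symmetric FMBL Hamiltonians joins them. On a finite ring this has content only if the localization length along the path is controlled. We therefore ask when two elements of $\mathfrak M_\xi$ are joined within $\mathfrak M_{K\xi}$, for a constant $K$. The frame is not required to vary continuously.

### C. Edge algebras

An *edge algebra* is a finite-dimensional $C^*$-algebra with an action of $G$, with $T$ acting antilinearly, that has no proper nonzero ideal preserved by $P$. It is either a full matrix algebra (*even type*) or such an algebra tensored with one Majorana operator (*odd type*) [15].

An element $x$ *has charge* $\lambda$ if $g(x)=\lambda(g)x$ for $g\in G_0$ and, when $T$ is present, $T(x)=x$. Every nonzero invariant subspace contains a nonzero element of definite charge. The *core* of an edge algebra $\mathcal S$ is $p\mathcal Sp$, where $p$ is a minimal invariant projection.

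**Lemma 1.** *The core $W$ is independent of $p$ up to equivariant isomorphism, and $\mathcal S\cong W\hat\otimes\,\mathrm{End}(M)$ for a representation $M$ of $G$.*

*Proof.* For minimal invariant projections $p,q$, the space $p\mathcal Sq$ is nonzero and invariant. Choose $x\ne0$ of definite charge in it. Then $x^\dagger x$ and $xx^\dagger$ are invariant, hence proportional to $q$ and $p$. So $x$ is a multiple of a partial isometry, and conjugation by it identifies the two cores. Applied to a resolution of the identity, this gives matrix units of definite charge. They span $\mathrm{End}(M)$, whose graded commutant is isomorphic to $W$. ∎

Write $[\mathcal S]$ for the isomorphism class of the core. By Lemma 1, the sum $[\mathcal S]+[\mathcal S']=[\mathcal S\hat\otimes\mathcal S']$ is well defined. The zero class consists of the algebras with an invariant rank-one projection, namely the $\mathrm{End}(M)$.

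Let $L^2(W)$ be $W$ regarded as a Hilbert space and a representation of $G$. Left multiplication gives

$$\mathrm{End}(L^2(W))=W^{\rm op}\hat\otimes W,\tag{2}$$

where $W^{\rm op}$ consists of the graded right multiplications and is again a core. The classes therefore form a group, the equivariant Brauer–Wall group $\mathrm{Br}(G)$.

This is the usual set of ground-state labels [2,3]. An algebra of even type is $\mathrm{End}(\mathcal E)$ for a projective representation $\mathcal E$. Its class is equivalent to the cocycle class $\omega\in H^2(G,U(1))$, twisted by complex conjugation if $T$ is present. Indeed, if irreducible $\mathcal E,\mathcal E'$ have the same $\omega$, an element of definite charge in $\mathrm{Hom}(\mathcal E,\mathcal E')$ identifies the cores. For spins this exhausts $\mathrm{Br}(G)$. For fermions, the classes of odd type, if any, form a second coset. They carry the Majorana index.

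In a core $W$, every element of definite charge is a multiple of a unitary. The charges that occur thus form a finite group $\Lambda$, and all have the same multiplicity $m$. Without $T$ we have $m=1$. With $T$, the invariant elements form a real division algebra, so $m\in\{1,2,4\}$.

Finally, divide the ring into at least four intervals $I_j$, called blocks. A pure state $\psi$ is a *dimer state* if there are

- invariant projections $s_j\in\mathcal A_{I_j}$, with factorizations $s_j\mathcal A_{I_j}s_j=\mathcal L_j\hat\otimes\mathcal R_j$ into invariant edge algebras, and
- invariant rank-one projections $\phi_j\in\mathcal R_j\hat\otimes\mathcal L_{j+1}$, with $\psi(\phi_j)=1$.

Then $[\mathcal L_j]+[\mathcal R_j]=0=[\mathcal R_j]+[\mathcal L_{j+1}]$. Hence $[\mathcal R_j]$ is independent of $j$, and we call it the *class* of the dimer state. After merging blocks, $\psi$ remains a dimer state of the same class. These are the fixed-point states of the SPT phases.

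## III. Non-technical summary of results

### A. Classification

**Theorem 1.** *There is a universal constant $K$ with the following property. If $\xi\ge1$ and $N\ge K\xi$, every $H\in\mathfrak M_\xi$ has an index $c(H)\in\mathrm{Br}(G)$, independent of $\xi$ and of the frame, such that:*

*(a) A continuous path of invariant $K\xi$-local unitaries, starting at the identity, turns all l-bit eigenstates of $H$ into dimer states of class $c(H)$.*

*(b) Suppose an l-bit eigenstate of $H$ and one of $H'\in\mathfrak M_\xi$ have reduced density matrices within $1/4$ in trace norm on some interval of length at least $K\xi$. Then $c(H)=c(H')$. Moreover, $c$ is constant along continuous paths in $\mathfrak M_\xi$.*

*(c) If $H,H'\in\mathfrak M_\xi$ and $c(H)=c(H')$, a continuous path in $\mathfrak M_{K\xi}$ joins them.*

For $N\ge K^2\xi$, two elements of $\mathfrak M_\xi$ are thus joined within $\mathfrak M_{K\xi}$ if and only if their indices agree. There is no additional index of the Hamiltonian, and the phase can be read from one eigenstate on one window of length $K\xi$. The constant $K$ depends neither on $G$ nor on the local dimensions.

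**Theorem 2.** *Let every site carry the same representation $v$. Consider a class whose core has charge group $\Lambda$ and multiplicity $m$, and the condition*

*$(*)$ for some $k$, the multiplicity of each charge $\lambda$ in $v^{\otimes k}$ is divisible by $m$ and depends only on the coset $\lambda\Lambda$.*

*If $(*)$ holds, the class occurs in $\mathfrak M_\xi$ for some fixed $\xi$ and all large $N$. If $(*)$ fails, it does not occur for any $N\ge K\xi$.*

*For spins with a unitary symmetry, the classes that occur form the group $H^2(G/G_\chi,U(1))$, where $G_\chi$ is generated by the $g$ with $\mathrm{tr}\,v_g\neq0$.*

The proof replaces the l-bits by strictly local, exactly symmetric ones, which expose the edge algebra. The replacements at successive length scales differ by circuits exponentially close to the identity, so the tails can be removed along a local path. The strictly local problem is then solved with Lemma 1.

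### B. Examples

*Cluster model.* A pair of spins carries the regular representation of $\mathbb Z_2\times\mathbb Z_2$, so $G_\chi$ is trivial. There are exactly two phases, those of the paramagnet and of the disordered cluster model [5].

*Spinless fermions.* For $G=\{1,P\}\times\{1,T\}$, the group $\mathrm{Br}(G)$ is $\mathbb Z_8$ [3,15]. Both charges have multiplicity $2^{k-1}$ on $k$ sites, so $(*)$ always holds and there are exactly eight phases. Reference [8] distinguishes the four of even type. Without $T$ there are exactly two.

*Integer spin $S$.* Each $\pi$ rotation has trace $(-1)^S$, so $G_\chi=G$ for $G=\mathbb Z_2\times\mathbb Z_2$. For time reversal alone, the Haldane class has $m=4$, while $(2S+1)^k$ is odd. In either case, no FMBL Hamiltonian with $\xi\le N/K$ has even one l-bit eigenstate in the Haldane phase. This is compatible with localized Haldane order in part of the spectrum, as proposed in Ref. [4].

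## IV. Classification of spinful and fermionic SPT MBL phases

### A. Underlying conventions

All constants in $O(\cdot)$ are universal. We write $\mathcal S\subset_\delta\mathcal S'$ if every $x\in\mathcal S$ is within $\delta\|x\|$ of $\mathcal S'$. The trace-preserving conditional expectation onto $\mathcal S$ is $E_{\mathcal S}$, and $\mathcal S\vee\mathcal S'$ is the algebra generated by both.

For graded $\mathcal S$, the graded commutant $\mathcal S^c$ is the ordinary commutant of the Klein transform $e^{i\pi P/4}\mathcal Se^{-i\pi P/4}$. Thus $E_{\mathcal S^c}$ averages over conjugations by unitaries of that algebra, and it has homogeneous Kraus operators in it. Two facts follow.

- **(F1)** An operator whose graded commutators with the unit ball of $\mathcal S$ are $O(\delta)$ is moved by $O(\delta)$ under $E_{\mathcal S^c}$.
- **(F2)** If $\mathcal S_1,\mathcal S_2$ graded-commute, then $E_{\mathcal S_1^c}$ and $E_{\mathcal S_2^c}$ commute, with product $E_{(\mathcal S_1\vee\mathcal S_2)^c}$. Applying this to elements of $\mathcal S^c$ shows that $\mathcal S_1,\mathcal S_2\subset_\delta\mathcal S$ implies $\mathcal S_1\vee\mathcal S_2\subset_{O(\delta)}\mathcal S$.

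By (F1), Eq. (1) is equivalent, up to a constant factor in $\xi$, to $\mathcal B_X\subset_{O(2^{-r/\xi})}\mathcal A_{X^{+r}}$ for all intervals $X$, where $X^{+r}$ is the $r$-neighborhood. In particular, a product of boundedly many $O(\xi)$-local unitaries is $O(\xi)$-local.

The next lemma is proved in Appendix A. Parts (a) and (b) are classical [16,17], but we need to keep track of the symmetry.

**Lemma 2.** *Let $\delta$ be below a universal constant.*

*(a) Let $\rho,\rho'$ be unitary representations of a compact group with $\|\rho(v)-\rho'(v)\|\le\delta$ for all $v$. The unitary part $u$ of $\int\rho'(v)\rho(v)^\dagger dv$ obeys $u\rho u^\dagger=\rho'$ and $\|u-1\|\le2\delta$.*

*(b) If $\mathcal S\subset_\delta\mathcal S'$, there is a unitary $u\in\mathcal S\vee\mathcal S'$ with $\|u-1\|=O(\delta)$ and $u\mathcal Su^\dagger\subset\mathcal S'$. It is fixed by every $g\in G$ that preserves both algebras. If also $\mathcal S'\subset_\delta\mathcal S$, the inclusion is an equality.*

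*(c) Let $\Gamma$ be $G$ or $\{1,P\}$, and let $\mathcal M$ be a $\Gamma$-invariant algebra. Suppose $\mathcal S\subset\mathcal M$ and $g(\mathcal S)\subset_\delta\mathcal S$ for all $g\in\Gamma$. Then $u\mathcal Su^\dagger$ is $\Gamma$-invariant for a unitary $u\in\mathcal M$ with $\|u-1\|=O(\delta)$. If $\mathcal S$ is graded, $u$ is even.*

When (a) is applied to two embeddings $\pi,\pi'$ of an l-bit algebra, the integral is $\sum_q\pi'(q)\pi(q)$, summed over minimal projections. If these projections are invariant, so is $u$.

### B. Strictly local symmetric l-bits

For $n=16,16^2,\dots$, let $\mathcal P_n$ be the partition into blocks $I_j$ with cuts at $\lfloor jN/n\rfloor$. These partitions are nested. Call $\mathcal P_n$ *admissible* if $N/n\ge K_0\xi$, where $K_0$ is a sufficiently large universal constant. Put

$$r=\big\lfloor\lfloor N/n\rfloor/6\big\rfloor,\qquad\varepsilon=2^{-r/(2\xi)}.$$

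The *bond* $b_j$ consists of the $2r$ sites centered on the cut between $I_j$ and $I_{j+1}$. The *interior* $w_j$ is the part of $I_j$ outside the bonds. Bonds and interiors are called *cells*.

The following is a graded version of the boundary algebra construction of Refs. [10,13]. It is proved in Appendix B.

**Lemma 3.** *Let $U$ be $\xi$-local and $\mathcal P_n$ admissible. Let $X_j$ be the last $3r$ sites of $I_j$. There are graded simple subalgebras $\mathcal R_j\subset\mathcal A_{X_j}$, and $\mathcal L_{j+1}$ supported on the first $3r$ sites of $I_{j+1}$, such that $\mathcal B_{b_j}$ and $\mathcal R_j\vee\mathcal L_{j+1}$ are $O(\varepsilon)$-included in each other. For $\|x\|\le1$,*

$$\mathrm{dist}(x,\mathcal R_j)=O\big(\varepsilon+\mathrm{dist}(x,\mathcal A_{X_j})+\mathrm{dist}(x,\mathcal B_{b_j})\big).\tag{3}$$

*If $U$ has strict range at most $r$, all of this holds with $\varepsilon=0$.*

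A *block structure* consists of resolutions of the identity into invariant projections $p_{j,a}\in\mathcal A_{I_j}$, together with factorizations into invariant edge algebras,

$$p_{j,a}\mathcal A_{I_j}p_{j,a}=\mathcal L_{j,a}\hat\otimes\mathcal R_{j,a}.$$

Suppose that in every $\mathcal R_{j,a}\hat\otimes\mathcal L_{j+1,a'}$ we are given a resolution of the identity into invariant rank-one projections. Choosing a label $a_j$ on each block and one of these projections on each bond defines a dimer state. These states form a basis, which we call *adapted* to the block structure. This is a symmetric form of the Bravyi–Vyalyi decomposition [18].

The labels on different blocks are independent, so

$$[\mathcal R_{j,a}]=-[\mathcal L_{j+1,a'}]=[\mathcal R_{j+1,a'}]\quad\text{for all }a,a'.\tag{4}$$

All states of an adapted basis therefore have the same class.

**Proposition 4.** *For a $\xi$-local frame $U$ and an admissible partition, there is a graded automorphism $\alpha$ of the full algebra such that:*

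1. *$\|\alpha(x)-x\|=O(\varepsilon)\|x\|$ for $x\in\mathcal B_X$, whenever $X$ lies in at most 100 cells;*
2. *$\alpha(\mathcal B_i)$ is supported on the block containing $i$ and its two neighbors;*
3. *$\alpha$ maps the l-bit states to a basis adapted to a block structure.*

We call the frame obtained by composing $U$ with $\alpha$ the *rounding* of $U$.

*Proof.* *Step 1: strict locality.* Lemmas 3 and 2(b) give a graded isomorphism $\mathcal B_{b_j}\to\mathcal R_j\vee\mathcal L_{j+1}$ that moves operators by $O(\varepsilon)$. Let $\mathcal N_j$ be the graded commutant of $\mathcal L_j\vee\mathcal R_j$ in $\mathcal A_{I_j}$. Since $\mathcal L_j$ and $\mathcal R_j$ are graded simple [15],

$$\mathcal A_{I_j}=\mathcal L_j\hat\otimes\mathcal N_j\hat\otimes\mathcal R_j.$$

The algebra $\mathcal B_{w_j}$ is $O(\varepsilon)$-included in $\mathcal A_{I_j}$ and graded-commutes with $\mathcal B_{b_{j-1}}$ and $\mathcal B_{b_j}$. By (F1) and (F2), it is $O(\varepsilon)$-included in $\mathcal N_j$, and Lemma 2(b) embeds it there. These embeddings are onto, because the cell algebras on either side have the same product of dimensions. The maps on the cells together define an automorphism. It remains to make its l-bits invariant.

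*Step 2: symmetry within blocks.* Let $\mathcal C_j\subset\mathcal N_j$ be the image of $\mathcal Z_{w_j}$, and put $\mathcal S_j=\mathcal C_j\vee\mathcal R_j$. Its graded commutant in $\mathcal A_{I_j}$ is $\mathcal S_j^-=\mathcal L_j\vee\mathcal C_j$.

Each $g$ moves the self-adjoint elements of $\mathcal C_j$ by $O(\varepsilon)$, since it fixes those of $\mathcal Z_{w_j}$. Hence $g(\mathcal R_j)$ commutes with $\mathcal C_j$ up to $O(\varepsilon)$. The symmetry is on-site, so $g(\mathcal R_j)\subset\mathcal A_{X_j}$ graded-commutes exactly with $\mathcal L_j$. By (F1) and (F2), $g(\mathcal S_j)\subset_{O(\varepsilon)}\mathcal S_j$.

Lemma 2(c) gives an even unitary in $\mathcal A_{I_j}$ that makes $\mathcal S_j$ invariant. Conjugate everything by these unitaries and keep the notation. Now $\mathcal S_j^-$ and the graded center $\mathcal C_j$ of $\mathcal S_j$ are invariant as well. A minimal projection $p$ of $\mathcal C_j$ and its image $g(p)$ commute and are at distance less than one, so they coincide. These projections, with the factors $p\mathcal L_j$ and $p\mathcal R_j$, form a block structure.

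*Step 3: symmetry on bonds.* The algebra

$$\mathcal M_j=\mathcal S_j\vee\mathcal S_{j+1}^-$$

is invariant. It contains the commutative algebra generated by $\mathcal C_j$, $\mathcal C_{j+1}$ and the image of $\mathcal Z_{b_j}$, whose self-adjoint elements are invariant up to $O(\varepsilon)$. Lemma 2(c) gives an even unitary $y_j\in\mathcal M_j$ that makes this commutative algebra invariant. As before, its projections are then individually invariant.

Each $y_j$ commutes with all $\mathcal C_i$ and with $\mathcal M_i$ for $i\ne j$. Conjugating by $\prod_jy_j$ therefore defines an $\alpha$ with properties 2 and 3, and with property 1 on single cells. For several cells, apply Lemma 2(a) to the group of products of their homogeneous unitaries, which spans their algebra. ∎

If $U$ has strict range at most $r$, every error in this proof vanishes and $\alpha$ is the identity.

Rounding changes the l-bit states only slightly on a bounded number of blocks $\Omega$. Let $\psi$ be an l-bit state and $\tilde\psi$ its rounded counterpart. Let $q$ project onto the l-bit values of $\psi$ in all cells from the interior just before $\Omega$ to the interior just after it. Then $\|\alpha(q)-q\|=O(\varepsilon)$. The dimer form of $\tilde\psi$ gives $\alpha(q)x\alpha(q)=\tilde\psi(x)\alpha(q)$ for $x\in\mathcal A_\Omega$. Since $\psi(x)=\psi(qxq)$,

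$$\|\rho_\Omega-\tilde\rho_\Omega\|_1=O(\varepsilon).\tag{5}$$

We take $K_0$ large enough that this is at most $1/8$ for up to 48 blocks.

### C. The index

**Lemma 5.** *If two dimer states on the same partition have different classes, their reduced density matrices on any three consecutive blocks are at trace-norm distance at least $2-\sqrt2$.*

*Proof.* Call the states $\psi,\psi'$ and the blocks $1,2,3$. Stack both with one auxiliary dimer state whose class is inverse to that of $\psi$; such a state exists by Eq. (2). This does not change the distance. We may thus assume that $\psi$ has class zero and $\psi'$ does not.

*Case 1: $\psi'$ is of odd type.* We use a string operator, as in Ref. [19]. Let $x_1\in\mathcal R_1$ and $x_3\in\mathcal L_3$ be the parity operators of these factors of $\psi$, and let $P_2$ be the parity of block 2. Each dimer has definite parity, so $|\psi(x_1P_2x_3)|=1$.

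On the range of $s_2'$ we have $P_2=\pm i\gamma_L\gamma_R$, with odd $\gamma_L\in\mathcal L_2'$ and $\gamma_R\in\mathcal R_2'$. The expectation of $x_1P_2x_3$ in $\psi'$ thus factorizes into the expectations of the odd operators $x_1\gamma_L$ and $\gamma_Rx_3$, and vanishes. The distance is at least $1$.

*Case 2: $\psi'$ is of even type.* Write the range of $s_j$ as $\mathcal E_j\otimes\mathcal F_j$, with $\mathcal L_j=\mathrm{End}(\mathcal E_j)$. In the Jordan–Wigner representation on blocks 1 and 2, the reduced state is an ordinary tensor product $\rho_{\mathcal E_1}\otimes\phi_1\otimes\rho_{\mathcal F_2}$. Purify it with a third space, labeled $0$. The result is a triangle of three bipartite pure states. In their Schmidt bases, with coefficients $\sigma_{j,\mu}$, it reads

$$\Psi=\sum_{\mu_0,\mu_1,\mu_2}\ \bigotimes_{j\in\mathbb Z_3}(\sigma_{j,\mu_j}\sigma_{j+1,\mu_{j+1}})^{1/2}\,|\mu_j,\mu_{j+1}\rangle_j .$$

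Do the same for $\psi'$. By Uhlmann's theorem, the embedding into space $0$ can be chosen so that the fidelity is $F=|\langle\Psi'|\Psi\rangle|$.

Let $\rho_j,\rho_j'$ be the reduced states on space $j$. Contracting each space gives $F=|\mathrm{tr}\,t_0t_1t_2|$, where

$$(t_j)_{\mu\mu',\nu\nu'}=\langle\mu',\nu'|\,\rho_j'^{\,1/4}\rho_j^{1/4}\,|\mu,\nu\rangle,\qquad\|t_j\|_2^2=\mathrm{tr}\sqrt{\rho_j}\sqrt{\rho_j'}\le1 .$$

The singular values of $t_1$ are the Schmidt coefficients of the invariant vector

$$\rho_1'^{\,1/4}\rho_1^{1/4}\in\mathrm{Hom}(\mathcal E_1,\mathcal E_1')\otimes\mathrm{Hom}(\mathcal F_1,\mathcal F_1').$$

The first factor is a projective representation with nontrivial cocycle, so it has no invariant line. Every nonzero singular value is therefore degenerate, and $\|t_1\|\le1/\sqrt2$. Thus $F\le\|t_0\|_2\|t_1\|\|t_2\|_2\le1/\sqrt2$, and the distance is at least $2(1-F)\ge2-\sqrt2$. ∎

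For $H\in\mathfrak M_\xi$, choose a frame and an admissible partition. Define $c(H)$ as the class of the rounded l-bit states, which is the same for all of them by Eq. (4).

This does not depend on the choices. Take the eigenstate of a nondegenerate level, which is an l-bit state of every frame. By Eq. (5), two roundings of it, on the same or on consecutive partitions, are within $1/4$ of each other on three blocks of the coarser partition. Both are dimer states for that partition, so Lemma 5 shows that their classes agree. Since $\mathcal P_{16}$ is admissible whenever any partition is, the index is also independent of $\xi$.

## V. Robustness to perturbations

We now prove Theorem 1(b). The finest admissible partition has blocks of length $O(\xi)$, so an interval of length $K\xi$ contains three of them. Suppose two l-bit eigenstates are within $1/4$ there. Their roundings are then within $1/2<2-\sqrt2$, and Lemma 5 gives $c(H)=c(H')$.

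Next let $H(\lambda)$ be a continuous path in $\mathfrak M_\xi$. A nondegenerate level of $H(\lambda_0)$ stays nondegenerate near $\lambda_0$, and its eigenprojection varies continuously. That eigenstate is an l-bit state of every frame of $H(\lambda)$. By the previous paragraph, $c(H(\lambda))$ is locally constant, hence constant. All other levels may cross or resonate along the path. ∎

## VI. Completeness of classification for Hamiltonians

### A. Removing the tails

We telescope over length scales, an idea used for QCA without symmetry in Ref. [20]. Let $U_1,\dots,U_M$ be roundings of a frame $U$ on the admissible partitions, ordered from coarse to fine. Denote their block lengths by $\ell_k$ and their errors by $\varepsilon_k$.

**Lemma 6.** *The l-bit states of $U_k$ are mapped to those of $U_{k+1}$ by a circuit $V_k$ with two layers of commuting invariant gates. Each gate acts on at most two blocks of the $k$-th partition and is within $O(\varepsilon_{k+1})$ of the identity.*

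*Proof.* Work on the $k$-th partition and put $\delta=\varepsilon_{k+1}$. By property 2 of Proposition 4, the frame $U_{k+1}$ has strict range at most $2\lceil N/(16n)\rceil\le r$. The construction of that proposition therefore applies to it with zero error. Mark the resulting objects with primes.

By property 1, $\mathcal B'_{b_j}$ and $\mathcal B_{b_j}$ are $O(\delta)$-included in each other. The l-bit algebras of $U_k$ and $U_{k+1}$ also agree on each cell up to $O(\delta)$, label by label. Equation (3), applied to both frames, shows that $\mathcal R_j$ and $\mathcal R'_j$ are $O(\delta)$-included in each other. By (F2), so are $\mathcal S_j$ and $\mathcal S'_j$.

Both of these algebras are invariant. Lemma 2(b) thus gives an invariant unitary in $\mathcal A_{I_j}$ that maps $\mathcal S_j$ onto $\mathcal S'_j$. It maps each minimal projection of $\mathcal C_j$ to the nearby one of $\mathcal C'_j$. These unitaries form the first layer.

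After this layer the interior l-bits agree. On each bond we have two $O(\delta)$-close embeddings of $\mathcal Z_{b_j}$ into $\mathcal M'_j$, both with invariant projections. Lemma 2(a) gives an invariant intertwiner in $\mathcal M'_j$. It commutes with all $\mathcal C_i'$ and with the other $\mathcal M'_i$. These intertwiners form the second layer. ∎

The coarsest partition has only 32 cells. By property 1 and Lemma 2(a), one invariant gate $V_0$ within $O(\varepsilon_1)$ of the identity maps the l-bit states of $U$ to those of $U_1$.

Replace every gate $y$ by $e^{t\log y}$ with $0\le t\le1$, using the principal logarithm. These gates are invariant, also under $T$. Set

$$V(t)=V_{M-1}(t)\cdots V_1(t)V_0(t).$$

We claim that $V(t)$ is $O(\xi)$-local. Fix an interval $X$ and a distance $d\le N$.

A layer of commuting gates fails to preserve $\mathcal A_X$ only through the at most four gates that straddle the ends of $X$. Hence $V_k(t)$ preserves $\mathcal A_X$ up to $O(2^{-\ell_k/(C\xi)})$, for a universal $C$. The $\ell_k$ form a geometric sequence up to rounding, and are at least of order $K_0\xi$. The circuits with $\ell_k>d/8$, together with $V_0$, therefore contribute a total error $O(2^{-d/(8C\xi)})$.

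The remaining circuits act afterwards and have total range at most $3\sum_{\ell_k\le d/8}\ell_k<d$. Therefore

$$V(t)\mathcal A_XV(t)^\dagger\subset_{O(2^{-d/(8C\xi)})}\mathcal A_{X^{+d}},$$

as claimed. Since $V(1)$ maps all l-bit states to those of $U_M$, Theorem 1(a) follows.

### B. Strictly local systems

**Proposition 7.** *Two adapted bases on the same partition $\mathcal P_n$ with the same class are related by a circuit of bounded depth. Each gate acts on at most three blocks and is connected to the identity through invariant unitaries on those blocks.*

*Proof.* Let $W$ be the core of the common class. The invariant unitaries of a representation with charge multiplicities $n_\lambda$ form the group $\prod_\lambda U(n_\lambda)$, or $\prod_\lambda O(n_\lambda)$ if $T$ is present.

*Step 1: bases adapted to the same structure.* Each $\mathcal R_{j,a}\hat\otimes\mathcal L_{j+1,a'}$ has class zero, so it is the operator algebra of a representation. Two invariant rank-one resolutions in it are two bases of vectors of definite charge. An invariant unitary relates them, and by changing signs of basis vectors we can choose it in the identity component. The direct sum over $a,a'$ is a gate on two blocks. These gates commute and relate the two adapted bases.

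*Step 2: minimal structures.* Resolve the identities of $\mathcal L_{j,a}$ and $\mathcal R_{j,a}$ into minimal invariant projections $e$ and $f$. The products $ef$ define a finer block structure, with factors isomorphic to $W^{\rm op}$ and $W$.

Choose an invariant rank-one resolution in each $f\mathcal R_{j,a}f\,\hat\otimes\,e'\mathcal L_{j+1,a'}e'$, which has class zero. The resulting basis is adapted to both the old and the finer structure. By Step 1, we may assume that both given structures are minimal in this sense.

*Step 3: uniqueness of the minimal structure.* By Eq. (2), each $p_{j,a}\mathcal A_{I_j}p_{j,a}$ is now equivariantly isomorphic to $\mathrm{End}(L^2(W))$, with the two factors preserved. The unitary implementing this isomorphism is unique up to a phase, so it can be chosen to have a definite charge. A minimal structure thus gives a decomposition of the Hilbert space of the block,

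$$\mathcal H_{I_j}\cong\bigoplus_aL^2(W)\otimes\lambda_a,\tag{6}$$

with charges $\lambda_a$.

Left multiplication by a unitary of charge $\mu\in\Lambda$ preserves both factors and shifts $\lambda_a$ by $\mu$. Only the coset $\lambda_a\Lambda$ therefore matters. The number of labels in a coset is the multiplicity in $\mathcal H_{I_j}$ of any charge in that coset, divided by $m$. This number is the same for both structures. Hence an invariant unitary $u_j\in\mathcal A_{I_j}$ maps one structure to the other, and Step 1 then matches the bases.

*Step 4: determinants.* Without $T$, the unitary $u_j$ is connected to the identity. With $T$ and $W=\mathbb C$, the summands in Eq. (6) are lines, and sign changes fix the determinants.

Now let $T$ be present and $W\neq\mathbb C$. Then $\dim W=m|\Lambda|$ is even. Otherwise $m=1$ and $|\Lambda|$ is odd, so $W$ has no odd elements and its unitaries of definite charge commute up to signs. These signs form a bicharacter on a group of odd order and are trivial. So $W$ would be commutative and simple, that is, $W=\mathbb C$.

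Every charge in $L^2(W)\otimes L^2(W)$ has multiplicity $m\dim W$. By Eq. (6), all multiplicities in $\mathcal H_{I_{j+1}}\otimes\mathcal H_{I_{j+2}}$ are therefore even. Regarded as a gate on blocks $j,j+1,j+2$, the unitary $u_j$ then has determinant $+1$ in every charge sector, and is connected to the identity. These gates fit into four layers. ∎

### C. The path of Hamiltonians

Let $H,H'\in\mathfrak M_\xi$ have the same index. Apply Section VI A to both, and Proposition 7 on the finest admissible partition, whose blocks have length $O(\xi)$. We obtain two paths $V(t),V'(t)$ of invariant $O(\xi)$-local unitaries that map the two l-bit bases to a common basis.

The Hamiltonians $V(t)HV(t)^\dagger$ have the spectrum of $H$ and the frames $V(t)U$. Their terms $V(t)h_iV(t)^\dagger$ have norm at most one and tails on the scale $O(\xi)$. So this path lies in $\mathfrak M_{K\xi}$, as does the primed one. Call the endpoints $H_1$ and $H_1'$.

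Both endpoints are diagonal in the frame $V(1)U$, so we can interpolate linearly, as in Ref. [9]. We only have to keep one level nondegenerate. The diagonal Hamiltonians with no such level form a finite union of linear subspaces of codimension at least two. Put

$$H_*=\tfrac14(H_1+H_1')+\tfrac12D,$$

where $D$ is real and diagonal in the common basis, with $\|D\|\le2^{-N}$. Any such $D$ satisfies condition 1 of the Definition, and that condition is convex.

The segment from $H_1$ to $H_*$ meets one of the excluded subspaces only if $H_*$ lies in its span with $H_1$. This span is a proper subspace, and the same holds for $H_1'$. For generic $D$, both segments therefore stay in $\mathfrak M_{K\xi}$. This proves Theorem 1(c). ∎

## VII. Phases of a given chain

We prove Theorem 2. If a class occurs, Proposition 4 and Steps 2 and 3 of Proposition 7 give the decomposition (6) of a block. This is condition $(*)$.

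Conversely, suppose $(*)$ holds for $k$. It then holds for all larger $k$. For large $N$, choose $\mathcal P_n$ with block lengths between $k$ and $16k+1$. Then $\mathcal H_{I_j}\cong L^2(W)\otimes M_j$ for representations $M_j$, so

$$\mathcal A_{I_j}=W_j^{\rm op}\,\hat\otimes\,W_j\,\hat\otimes\,\mathrm{End}(M_j).$$

On each block, rotate the product of the site bases by an even unitary to a product of charge bases of $L^2(W)$ and $M_j$. Then apply the equivariant automorphism that sends every $W^{\rm op}_j$ to $W^{\rm op}_{j+1}$ and fixes the other factors.

The composition is a frame of range $O(k)$. Its l-bit states are dimer states with $\mathcal R_j\cong W$. A sum of generic diagonal terms, one per block, gives a Hamiltonian in $\mathfrak M_{O(k)}$. Its index is $[W]$ by Eq. (5) and Lemma 5. For the Kitaev chain, the automorphism is the translation of Majorana operators, which no circuit of even gates reproduces.

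Finally, consider spins with a unitary symmetry, so that $m=1$. Let $\chi(g)=\mathrm{tr}\,v_g$. By Fourier transformation, the multiplicities of $v^{\otimes k}$ are constant on cosets of $\Lambda$ if and only if $\chi^k$ vanishes outside

$$\Lambda^\perp=\{g:\lambda(g)=1\text{ for all }\lambda\in\Lambda\}.$$

Thus $(*)$ is equivalent to $G_\chi\subset\Lambda^\perp$, which says that $G_\chi$ acts trivially on the core. These cores are exactly the cores of the quotient $G/G_\chi$. They are classified by $H^2(G/G_\chi,U(1))$. ∎

## VIII. Conclusions

For one-dimensional FMBL systems with symmetric l-bits, the SPT class of a single eigenstate determines the phase of the whole Hamiltonian. This holds for spins and fermions, for unitary and anti-unitary symmetries, and without ancillas. The additional indices that symmetric QCA acquire on a fixed Hilbert space [11] therefore do not define new localized phases. The Hilbert space instead restricts which phases exist. As with the QCA indices of Ref. [11], it enters through the nonvanishing on-site traces.

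We have assumed a quasi-local frame, so every l-bit can be flipped locally, and we have assumed that the symmetry is unbroken. Spin-glass phases, and commuting integrals of motion with tails but no local flips, are not covered. We have not optimized the constant $K$.

## Appendix A: Proof of Lemma 2

**(a)** The operator $x=\int\rho'(v)\rho(v)^\dagger dv$ obeys $\|x-1\|\le\delta$ and $\rho'(v)x=x\rho(v)$. Its unitary part has the same intertwining property and is within $\delta$ of $x$.

**(b)** We use Kazhdan's iteration, in the form given by Burger, Ozawa and Thom [17]. For $v$ in the unitary group of $\mathcal S$, let $f_0(v)$ be the unitary part of $E_{\mathcal S'}(v)$. It is within $O(\delta)$ of $v$.

Given a unitary-valued $f$ with defect $\eta=\sup\|f(vw)-f(v)f(w)\|$, put

$$\tilde f(v)=\int f(vw)f(w)^\dagger dw,\qquad\|\tilde f(v)-f(v)\|\le\eta .$$

Define an isometry $J$ into the square-integrable vector-valued functions on the group by $(J\zeta)(w)=f(w)^\dagger\zeta$. Let $\lambda_v$ be left translation. Then $\tilde f(v)=J^\dagger\lambda_vJ$ and $\|\lambda_vJ-Jf(v)\|\le\eta$. Hence

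$$\|\tilde f(vw)-\tilde f(v)\tilde f(w)\|=\|J^\dagger\lambda_v(1-JJ^\dagger)\lambda_wJ\|\le\eta^2 .$$

Taking $v=w^{-1}$ shows that $\tilde f$ is unitary up to $\eta^2$. Its unitary part therefore has defect $O(\eta^2)$.

Starting from $f_0$, the iteration converges uniformly to a representation with values in $\mathcal S'$ that is within $O(\delta)$ of the inclusion. Part (a) gives $u$. Every step commutes with any linear or antilinear automorphism that preserves both algebras, so such automorphisms fix $u$. Mutual near inclusion forces equal dimensions, which gives the last claim.

**(c)** By (b), choose anti-Hermitian $a_g\in\mathcal M$ of norm $O(\delta)$ with $e^{a_g}\mathcal Se^{-a_g}=g(\mathcal S)$. The construction is a limit of continuous operations, so $a_g$ is measurable in $g$. It is even if $\mathcal S$ is graded, because $P$ is central in $\Gamma$.

The unitary $e^{-a_{hg}}e^{h(a_g)}e^{a_h}$ normalizes $\mathcal S$ and is within $O(\delta)$ of $1$. By (a), it equals $e^xe^{x'}$, where $x\in\mathcal S$ and $x'\in\mathcal M$ are anti-Hermitian of norm $O(\delta)$ and $x'$ commutes with $\mathcal S$. Thus

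$$h(a_g)+a_h=a_{hg}+x+x'+O(\delta^2).$$

Average over $g$ and put $\bar a=\int a_g\,dg$. The averages $\bar x,\bar x'$ still lie in $\mathcal S$ and in its commutant, respectively, and

$$h(e^{\bar a})\,e^{a_h}=e^{\bar a}e^{\bar x}e^{\bar x'}+O(\delta^2).$$

The algebra $\mathcal S_1=e^{\bar a}\mathcal Se^{-\bar a}$ therefore obeys $h(\mathcal S_1)\subset_{O(\delta^2)}\mathcal S_1$ for all $h$. Iterating, the product of the unitaries $e^{\bar a}$ converges to the required $u$. ∎

## Appendix B: Proof of Lemma 3

We follow the strategy of Ref. [13], which forms a robust intersection of two algebras using the following result. Here $\|\cdot\|_{\rm cb}$ is the completely bounded norm.

**Theorem (Kitaev [21]).** *Let $\Phi$ be a unital completely positive map on a full matrix algebra, with $\|\Phi^2-\Phi\|_{\rm cb}\le\eta$ and $\eta$ below a universal constant. There are a finite-dimensional $C^*$-algebra $\mathcal D$ and unital completely positive maps $\Delta$ from $\mathcal D$ and $\Upsilon$ into $\mathcal D$ such that*

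$$\|\Delta\Upsilon-\Phi\|_{\rm cb}=O(\eta),\qquad\|\Upsilon(\Delta(x)\Delta(y))-xy\|=O(\eta)\|x\|\|y\| .$$

*The constants do not depend on the dimension.*

Place the cut between sites $0$ and $1$. Put $X=(-3r,0]$, $b=(-r,r]$, $\Phi_1=E_{\mathcal A_X}$ and $\Phi_2=E_{\mathcal B_b}$.

*Step 1: the expectations almost commute.* For an interval $J$, let $D_J$ be the expectation onto the algebra $\mathcal A$ of its complement, and define $D'_J$ likewise with $\mathcal B$. These maps average over conjugations by the Klein transforms of the homogeneous unitaries of $\mathcal A_J$ and $\mathcal B_J$.

In this step, $\approx$ denotes an error $O(\varepsilon^2)$ in the completely bounded norm. Equation (1) has two consequences. If $J$ and $Y$ are at distance greater than $r$, then $D_JD'_Y\approx D'_YD_J$. If $Y^{+r}\subset J$, every homogeneous unitary of $\mathcal B_Y$ is within $O(\varepsilon^2)$ of one in $\mathcal A_J$, so $D_J$ absorbs $D'_Y$ from either side. The same holds with $\mathcal A$ and $\mathcal B$ exchanged.

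Choose

$$J_1=(0,2r],\quad J_2=(2r,N-3r],\quad Y_1=(r,3r],\quad Y_2=(3r,N-r].$$

Then $\Phi_1=D_{J_1}D_{J_2}$ and $\Phi_2=D'_{Y_1}D'_{Y_2}$, with commuting factors in each product. The map $\Phi_1$ absorbs $D'_{Y_1}$, the map $\Phi_2$ absorbs $D_{J_2}$, and $D_{J_1}$ almost commutes with $D'_{Y_2}$. Hence

$$\Phi_1\Phi_2\approx D'_{Y_1}\Phi_1\Phi_2\approx D'_{Y_1}D_{J_1}\Phi_2=D'_{Y_1}D_{J_1}D'_{Y_2}\Phi_2\approx\Phi_2D_{J_1}\Phi_2 .$$

Reversing every product gives $\Phi_2\Phi_1\approx\Phi_2D_{J_1}\Phi_2$. So $\Phi_1\Phi_2\approx\Phi_2\Phi_1$.

*Step 2: an exact algebra.* Apply Kitaev's theorem to $\Phi=\Phi_1\Phi_2$, with $\eta=O(\varepsilon^2)$. Setting $y=1$ shows that $\Upsilon\Delta$ is close to the identity. So $\Delta(x)$ is fixed by $\Phi$ up to $O(\eta)$, and lies within $O(\eta)$ of both $\mathcal A_X$ and $\mathcal B_b$. The same is then true of $\Delta(x)\Delta(y)$. Consequently

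$$\Delta(x)\Delta(y)=\Delta\Upsilon\big(\Delta(x)\Delta(y)\big)+O(\eta)=\Delta(xy)+O(\eta)$$

for $x,y$ in the unit ball.

Take a Stinespring dilation $\Delta(x)=J^\dagger\pi(x)J$. For unitary $x$,

$$\|(1-JJ^\dagger)\pi(x)J\|^2=\|1-\Delta(x)^\dagger\Delta(x)\|=O(\eta).$$

Average $JJ^\dagger$ over these $\pi(x)$ and take the spectral projection for eigenvalues above $1/2$. This projection commutes with $\pi(\mathcal D)$ and is within $O(\varepsilon)$ of $JJ^\dagger$. Rotating $J$ onto its range turns $\Delta$ into a unital $*$-homomorphism, at a cost $O(\varepsilon)$ in the completely bounded norm. Its image $\mathcal R$ satisfies

$$\mathcal R\subset_{O(\varepsilon)}\mathcal A_X,\qquad\mathcal R\subset_{O(\varepsilon)}\mathcal B_b,\qquad\|E_{\mathcal R}\Phi-\Phi\|_{\rm cb}=O(\varepsilon).\tag{B1}$$

Since $\Phi$ commutes with the grading, $P\mathcal RP\subset_{O(\varepsilon)}\mathcal R$. Lemma 2(c) makes $\mathcal R$ graded, and Lemma 2(b) then moves it into $\mathcal A_X$. Both rotations preserve Eq. (B1), which implies Eq. (3). Construct $\mathcal L\subset\mathcal A_{(0,3r]}$ in the mirror-image way. By (F2), $\mathcal R\vee\mathcal L\subset_{O(\varepsilon)}\mathcal B_b$.

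*Step 3: the reverse inclusion.* Let $x\in\mathcal B_b$ be homogeneous with norm one. It is within $O(\varepsilon)$ of a homogeneous $x_0\in\mathcal A_{(-2r,2r]}$. For this argument only, adjoin a graded copy $\tilde{\mathcal A}$ of $\mathcal A_{J_1}$. Let $\sigma$ exchange the two copies, and put $x_1=\sigma(x_0)\in\mathcal A_X\hat\otimes\tilde{\mathcal A}$.

The algebra $\mathcal B_{Y_1}$ is $O(\varepsilon)$-included in $\mathcal A_{(0,4r]}$, which graded-commutes with $x_1$. The algebra $\mathcal B_{Y_2}$ graded-commutes with $x$ and is fixed by $\sigma$ up to $O(\varepsilon)$. Thus $x_1$ almost graded-commutes with both. By (F1) and (F2), $\Phi_2\hat\otimes\mathrm{id}$ fixes $x_1$ up to $O(\varepsilon)$, while $\Phi_1\hat\otimes\mathrm{id}$ fixes it exactly.

A Klein transformation turns $\hat\otimes$ into $\otimes$, so completely bounded estimates for even maps apply to these extensions. By Eq. (B1), $x_1$ is within $O(\varepsilon)$ of $\mathcal R\hat\otimes\tilde{\mathcal A}$. Undoing $\sigma$, we find that $E_{\mathcal R}\hat\otimes\mathrm{id}$ fixes $x_0\in\mathcal A_X\hat\otimes\mathcal A_{(0,3r]}$ up to $O(\varepsilon)$. By the mirror argument, so does $\mathrm{id}\hat\otimes E_{\mathcal L}$. Hence $\mathcal B_b\subset_{O(\varepsilon)}\mathcal R\vee\mathcal L$.

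By Lemma 2(b), $\mathcal R\hat\otimes\mathcal L$ is isomorphic to the full matrix algebra $\mathcal B_b$, so both factors are graded simple. If $U$ has strict range at most $r$, then $\Phi_1$ and $\Phi_2$ commute exactly. We can then take $\mathcal R=\mathcal A_X\cap\mathcal B_b$, and all errors vanish. ∎
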